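# Estimating strategic network formation models with fixed effects and multiple equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study a complete-information model of network formation in which a link depends on covariates, on sender and receiver fixed effects, and on the triads that it closes. The data are a single dense network of $N$ agents, and equilibrium selection is left unspecified. I show that the fixed-effects logit or probit estimator that treats the triad statistic as an ordinary regressor converges at rate $\sqrt{\log N/N}$ at every equilibrium, whatever the sign and strength of the interaction. No estimator can improve on $N^{-1/2}$. When links are complements and the network lies near a stable mean-field equilibrium, the rate becomes $1/N$, as in the dyadic model. The estimator then has an incidental parameters bias and a simultaneity bias, both of which I remove. It also has a selection term that can be of the same order as the standard error. I bound this term and obtain confidence intervals of length $O(1/N)$ that are valid for any selection among nearby equilibria.

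## 1 Introduction

Agents with a friend in common are more likely than others to be linked. This may be because links are strategic complements, or because the agents involved are sociable or similar. Econometric models have mostly handled one explanation at a time. Dyadic models control for degree heterogeneity with fixed effects, and the resulting incidental parameters bias is well understood in dense networks (Fernández-Val and Weidner, 2016; Graham, 2017; Dzemski, 2019; Hughes, 2022). These models require dyads to be conditionally independent. That requirement can be tested (Dzemski, 2019; Pelican and Graham, 2020; Hughes, 2022), and it is rejected, for example, in the network of attorneys studied by Hughes (2022). After a rejection the researcher faces a game in which the regressor of interest is endogenous, the number of parameters grows with the network, and there may be many equilibria.

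In this paper I develop estimation and inference for that game. The estimator is the usual fixed-effects logit or probit with the observed triad statistic added as a regressor, so no equilibrium has to be computed. The first result is that this estimator is consistent at all equilibria simultaneously. It needs only a rank condition that can be checked in the data, and it places no restriction on the sign or strength of the interaction. The rate is $\sqrt{\log N/N}$. This is far slower than the $1/N$ rate of the dyadic model, and the second result shows that the loss is unavoidable. When the interaction is strong, selection alone can imitate a change of order $N^{-1/2}$ in the interaction parameter.

The remaining results concern complements near a stable mean-field equilibrium, where I recover the rate $1/N$ and derive an asymptotic expansion. Multiplicity does not disappear here, even when the mean-field equilibrium is unique. The least and greatest equilibria differ in order $N$ of the $N(N-1)$ links, which is just enough to move the estimator by a multiple of its standard error. I give closed forms for the bias at both extremes, and confidence intervals that are valid at every equilibrium between them. If the least equilibrium is known to be played, the corrected estimator is efficient and has the variance it would have if the triad statistic were exogenous.

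The closest earlier work is the following. Graham and Pelican (2023) compute a simulated likelihood for supermodular games, including network formation with fixed effects, under the assumption that the least equilibrium is played. Gao, Li and Xu (2026) derive identifying inequalities that allow for both fixed effects and strategic interaction. They also obtain point identification under logistic shocks by conditioning on special configurations, with primitive conditions stated for sparse networks. Gao and Li (2026) construct finite-sample valid confidence sets for strategic models with no restriction on density or selection. To my knowledge, no rate of convergence or limit distribution has been available for the complete-information model with fixed effects in a dense network, even under a known selection rule.

Other work on strategic models gives partial identification results (de Paula, Richards-Shubik and Tamer, 2018; Sheng, 2020) or limit theory for sparse networks (Leung and Moon, 2019; Menzel, 2026), without agent fixed effects. Leung (2015), Ridder and Sheng (2020) and Wu (2024) assume incomplete information, so that agents respond to beliefs and not to realized links. Wu (2024) includes fixed effects.

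Several ideas in the proofs come from elsewhere. Bounding the probability of an outcome by the probability that it is an equilibrium is standard (Ciliberto and Tamer, 2009), and my use of the bound resembles universal inference (Wasserman, Ramdas and Balakrishnan, 2020; Kaido and Zhang, 2025). I count equilibria by revealing agents in random order, a device from the entropy argument of Radhakrishnan (1997). The lower bound uses a second moment calculation familiar from community detection (Mossel, Neeman and Sly, 2015). The expansion rests on an exact moment identity for extremal equilibria, which is a relative of the final-size identities for epidemics (Ball, 1986).

Section 2 sets out the model, Section 3 treats unrestricted selection, and Section 4 treats bias correction and inference. Proofs are in the appendix.

## 2 The strategic linking model

There are $N\ge3$ agents. A link is an ordered pair $e=(i,j)$ with $i\ne j$, there are $n=N(N-1)$ links, and a network is a vector $y\in\{0,1\}^n$. Each link has covariates $X_e$, and each agent has a sender effect $\alpha_i$ and a receiver effect $\gamma_i$. Links interact through

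$$S_{ij}(y)=\frac1{N-2}\sum_{k\ne i,j}\big(c_1y_{ik}y_{kj}+c_2y_{ik}y_{jk}+c_3y_{ki}y_{kj}+c_4y_{ki}y_{jk}\big),\tag{1}$$

where the known weights $c_1,\dots,c_4$ are nonnegative and sum to one. The choice $c_1=1$ gives the transitivity statistic of Hughes (2022), and $c_3=1$ measures support.

A network $y$ is an *equilibrium* if

$$y_{ij}=\mathbb 1\{X_{ij}'\beta_0+\delta_0S_{ij}(y)+\alpha_{0i}+\gamma_{0j}\ge\varepsilon_{ij}\}\quad\text{for all }(i,j).\tag{2}$$

If each agent chooses her outgoing links, and the index in (2) less the shock is the marginal payoff of a link, then every pure-strategy Nash equilibrium satisfies (2) almost surely.

Let $\mathcal E$ be the random set of equilibria. The researcher observes $X$ and one network $Y\in\mathcal E$. The rule that selects $Y$ may depend on all of the shocks, on the parameters and on further randomization. When $\delta_0\ge0$, the set $\mathcal E$ is nonempty by Tarski's fixed point theorem. When $\delta_0<0$, the results apply to whichever equilibria exist.

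Write $\theta=(\beta',\delta)'$, $\phi=(\alpha',\gamma')'$ and $\vartheta=(\theta',\phi')'$. Covariates and fixed effects are conditioned on, and true values may change with $N$.

**Assumption 1.** *(i) The shocks $\varepsilon_e$ are independent with known distribution function $F$. The function $F$ is four times continuously differentiable with density $f>0$, and $\log F$ and $\log(1-F)$ have strictly negative second derivatives.*

*(ii) For a constant $B$, we have $\|X_e\|\le B$, and every coordinate of $\vartheta_0$ lies in $[-B+1,B-1]$. The fixed effects are normalized by $\sum_i\alpha_{0i}=\sum_i\gamma_{0i}$.*

Part (i) covers the logit and probit models. Part (ii) makes the network dense.

*Remark 1.* The results also hold for undirected networks. Let $e$ range over unordered pairs, let $n$ be their number, set $\gamma=\alpha$, and drop the normalization and the penalty in (3) below. Then $S_{ij}$ is the share of agents who are friends of both $i$ and $j$, and (2) describes pairwise stability with transfers. The proofs apply with symmetric matrices in place of general ones.

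## 3 Estimation under unrestricted selection

### 3.1 The estimator

With $p_{ij}(y;\vartheta)=F(X_{ij}'\beta+\delta S_{ij}(y)+\alpha_i+\gamma_j)$, define

$$L(y;\vartheta)=\prod_ep_e(y;\vartheta)^{y_e}\big(1-p_e(y;\vartheta)\big)^{1-y_e}.$$

Let $\Theta$ be the set on which every coordinate of $\vartheta$ lies in $[-B,B]$. The estimator $\widehat\vartheta(y)$ maximizes over $\Theta$ the concave function

$$\mathcal L(y;\vartheta)=\log L(y;\vartheta)-\tfrac12\Big(\sum_i\alpha_i-\sum_i\gamma_i\Big)^2.\tag{3}$$

The function $L$ is not a likelihood. Independence of the shocks gives instead

$$\Pr(y\in\mathcal E)=L(y;\vartheta_0),\tag{4}$$

so $\sum_yL(y;\vartheta_0)$ is the expected number of equilibria.

Let $A$ be the $n\times2N$ matrix with $(A\phi)_{ij}=\alpha_i+\gamma_j$. Let $\lambda(y)$ be the smallest eigenvalue of the sample second moment matrix of the regressors $(X_e',S_e(y))'$, after the columns of $A$ have been projected out. It is observable, and it measures the variation left in the regressors once the fixed effects are removed.

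### 3.2 Rates of convergence

**Theorem 1 (Consistency at every equilibrium).** *Let Assumption 1 hold. There is a constant $C$, depending only on $F$, $B$ and $\dim\beta$, such that $E|\mathcal E|\le\exp(CN\log N)$. Moreover, for every $N$ and $t>0$, with probability at least $1-e^{-t}$, every $y\in\mathcal E$ satisfies*

$$\lambda(y)\Big(\|\widehat\theta(y)-\theta_0\|^2+\frac1N\|\widehat\phi(y)-\phi_0\|^2\Big)\le C\,\frac{N\log N+t}{N^2}.$$

The intuition is that the sample contains about $N^2$ independent shocks, while selection can use only about $N\log N$ bits of information about them.

*Remark 2.* The proof uses only that $S_{ij}$ is an average over $k$ of bounded terms, each depending on the network only through the links of agent $k$. The theorem therefore extends to a vector of such statistics, including statistics weighted by covariates.

**Theorem 2 (Lower bound).** *For any $F$ satisfying Assumption 1(i) and any weights in (1), there are constants $\delta_0,h>0$ with the following property. Consider the model with no covariates and $\alpha_i=\gamma_i=-\delta_0/8$. There are selection rules at $\delta=\delta_0$ and at $\delta=\delta_0+h/\sqrt N$ such that, for all large $N$ and every estimator $\widetilde\delta$,*

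$$\Pr\Big(|\widetilde\delta-\delta|\ge\frac h{2\sqrt N}\ \text{ and }\ \lambda(Y)\ge0.02\Big)\ge\frac13$$

*under at least one of the two.*

Hence the rate in Theorem 1 is optimal up to the factor $\sqrt{\log N}$. Collinearity is not the obstacle, since $\lambda(Y)$ is bounded away from zero. In the example, almost every division of the agents into two communities supports an equilibrium, and the selection rule chooses the division with knowledge of the shocks.

## 4 Bias correction and inference

### 4.1 Stable equilibria

Extend $S$ to $[0,1]^n$ by (1), and write $S_e(y)=\sum_{g,h}Q_{egh}y_gy_h$ with $Q_{egh}=Q_{ehg}$. A *mean-field equilibrium* is a vector $P$ with

$$P_e=F(t_e),\qquad t_e=X_e'\beta_0+\delta_0S_e(P)+(A\phi_0)_e.$$

Let $K$ be the Jacobian of $S$ at $P$. Define the functions $\omega=f/(F(1-F))$ and $w=\omega f$. Their values and derivatives at $t_e$ are written $\omega_e,\omega_e',w_e,w_e'$, and similarly for $f$. Let $v_e=P_e(1-P_e)$, and let $D_a$ be the diagonal matrix formed from a vector $a$. With $R$ the matrix whose rows are $R_e'=(X_e',S_e(P))$, set

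$$\Gamma=A(A'D_wA)^+A',\qquad\widetilde R=R-\Gamma D_wR,\qquad W=\frac1n\sum_ew_e\widetilde R_e\widetilde R_e'.$$

**Assumption 2.** *We have $\delta_0\ge0$, and there is a nonrandom mean-field equilibrium $P$ such that:*

*(i) the row sums of $\sum_{k\ge0}(\delta_0KD_f)^k$ are bounded uniformly in $N$;*

*(ii) the smallest eigenvalue of $W$ is bounded away from zero;*

*(iii) $\max_e|S_e(Y)-S_e(P)|\overset p\to0$.*

Part (i) says that small perturbations of $P$ die out under best responses, and part (ii) is the rank condition. Part (iii) allows many mean-field equilibria, provided that the one played does not depend on the shocks. It places no restriction on selection among the networks close to $P$. Theorem 2 shows that some condition of this kind is needed.

If $2\delta_0\sup f$ is bounded away from one from below, then (i) and (iii) hold for every selection rule (Lemma 3). For the logit model this means $\delta_0<2$.

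### 4.2 Asymptotic analysis for the common parameters

Define

$$J=\delta_0D_fK,\qquad M=K(I-J)^{-1},\qquad m_e=M_{ee}+4\delta_0\sum_{g,h}f_gv_hQ_{egh}Q_{geh}.$$

The number $m_e$ measures feedback. It approximates the rise in $S_e$ caused by adding link $e$ and letting all other links respond. Let

$$\mu=\delta_0(I-J)^{-1}D_fm,\qquad Z=(I-J)'D_\omega\widetilde R.$$

Let $\iota$ be the unit vector that picks out $\delta$, and define

$$b=\frac1n\sum_e\Big\{-\tfrac12\widetilde R_e\omega_ef_e'\Gamma_{ee}-\big(\iota w_e+\delta_0\widetilde R_ew_e'\big)(MD_f\Gamma)_{ee}+\big(\iota f_e+\delta_0\widetilde R_e(\omega_e'v_e-w_eP_e)\big)m_e\Big\}.\tag{5}$$

Each of the three terms is $O(1/N)$. The first is the incidental parameters bias of the dyadic model. The second arises because the estimated fixed effects are correlated with the triad statistic, and it is present even when $\delta_0=0$. The third is the simultaneity bias.

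**Theorem 3 (Asymptotic expansion).** *Let Assumptions 1 and 2 hold. There is a constant $r_0>0$ such that, with probability approaching one, the set*

$$\mathcal E_0=\{y\in\mathcal E:\max_e|S_e(y)-S_e(P)|\le r_0\}$$

*contains $Y$ and has a least element $\underline Y$ and a greatest element $\overline Y$. In addition:*

*(i) The estimator $\widehat\theta=\widehat\theta(Y)$ satisfies*

$$W(\widehat\theta-\theta_0)=\frac1n\sum_e\widetilde R_e\omega_e\big(\mathbb 1\{\varepsilon_e\le t_e\}-P_e\big)+b+\frac1n\sum_eZ_e(Y_e-\underline Y_e)+o_p(N^{-1}).$$

*(ii) For every nonrandom vector $a$ with bounded entries,*

$$\sum_ea_e(\overline Y_e-\underline Y_e)=\sum_ea_e\mu_e+o_p(N).$$

*The ratio of $\mu_e$ to $\delta_0^2/N$ is bounded away from zero and infinity when $\delta_0>0$, and $\mu=0$ when $\delta_0=0$.*

By (ii), order $\delta_0^2N$ links are not determined by the shocks. A typical case is a pair of links each of which is worth forming only if the other is present.

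*Remark 3.* Moving from $\underline Y$ to $\overline Y$ shifts the estimate by $\delta_0W^{-1}n^{-1}\sum_ew_e\widetilde R_em_e+o_p(N^{-1})$. To see that this need not be negligible, take a logit or probit model with no covariates and $c_1=1$. Let there be two equal groups with $\alpha_i=\gamma_i\in\{a_1,a_2\}$, where $a_1<a_2<0$. Up to $O(1/N)$, the product $w_e\widetilde R_e$ equals a positive constant within groups and its negative across groups. With subscripts denoting groups,

$$N(m_{11}+m_{22}-m_{12}-m_{21})=\delta_0\sum_{k=1,2}(P_{1k}^2-P_{2k}^2)(f_{1k}-f_{2k})+O(\delta_0^2+N^{-1}).$$

This is positive for small fixed $\delta_0>0$, so the shift has exact order $1/N$.

### 4.3 Inference

Let hats denote plug-in estimates. These replace $t_e$ by the fitted index, $P_e$ by the fitted probability, $S_e(P)$ by $S_e(Y)$, and $\delta_0$ by $\max(\widehat\delta,0)$. The bias-corrected estimator is

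$$\widehat\theta_{BC}=\widehat\theta-\widehat W^{-1}\widehat b.$$

For a fixed vector $\psi\ne0$, put $z_e=\psi'W^{-1}Z_e$ and

$$s^\pm=\frac1n\sum_e\max(\pm z_e,0)\,\mu_e,\qquad se=\big(\psi'\widehat W^{-1}\psi/n\big)^{1/2}.$$

For a critical value $q>0$, the confidence interval for $\psi'\theta_0$ is

$$CI=\big[\psi'\widehat\theta_{BC}-\widehat s^{\,+}-q\,se,\ \ \psi'\widehat\theta_{BC}+\widehat s^{\,-}+q\,se\big].$$

**Theorem 4 (Inference).** *Let Assumptions 1 and 2 hold, and let $\Phi$ be the standard normal distribution function.*

*(i) For every selection rule, $\liminf\Pr(\psi'\theta_0\in CI)\ge2\Phi(q)-1$. The length of $CI$ is $O_p(1/N)$.*

*(ii) If $Y=\underline Y$, then $\sqrt n\,\widehat W^{1/2}(\widehat\theta_{BC}-\theta_0)\overset d\to\mathcal N(0,I)$. If $Y=\overline Y$, the same holds after subtracting $\widehat W^{-1}\widehat Z'\widehat\mu/n$ from $\widehat\theta_{BC}$.*

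*(iii) Suppose that $Y=\underline Y$, that $\delta_0$ is bounded away from zero, and that $W\to W_\infty$. Consider any estimator $\widetilde\theta$ that is regular under perturbations of order $n^{-1/2}$ in each coordinate of $\vartheta_0$. The limit law of $\sqrt n(\widetilde\theta-\theta_0)$ is the convolution of $\mathcal N(0,W_\infty^{-1})$ with another law. Thus $\widehat\theta_{BC}$ is efficient.*

The allowance for selection is $O(\delta_0^2/N)$, so it is small when the interaction is weak. I do not claim that $CI$ is the shortest valid interval, or that every estimator must have a selection term.

## 5 Conclusion

A model with both fixed effects and triadic interaction can be estimated from one dense network by an ordinary logit or probit regression. Equilibrium selection determines how precise the estimate can be. With no restriction, the best possible rate is $N^{-1/2}$ up to a logarithmic factor. Near a stable equilibrium with complements it is $1/N$, and selection enters as a bounded bias that confidence intervals can absorb. Sparse networks, dependence between the two shocks in a dyad, and a limit theory for substitutes are not covered here.

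## Appendix A. Results under unrestricted selection

Throughout, $c$ and $C$ denote positive constants that do not depend on $N$. Let $\ell_e(\tau)=y_e\log F(\tau)+(1-y_e)\log(1-F(\tau))$. The indices allowed by $\Theta$ lie in a bounded interval, on which $|\ell_e'|\le C$ and $c\le-\ell_e''\le C$. Let $\nu'\phi=\sum_i\alpha_i-\sum_i\gamma_i$. Expanding the squares gives

$$\|A\phi\|^2+(\nu'\phi)^2\ge(N-2)\|\phi\|^2.\tag{6}$$

**Lemma 1.** *Under Assumption 1, $\sum_y\max_{\vartheta\in\Theta}L(y;\vartheta)\le\exp(CN\log N)$.*

*Proof.* Fix $\vartheta$ and an ordering $\prec$ of the agents. For $e=(i,j)$, let $N_e$ be the set of agents who precede both $i$ and $j$. Let $S_e^\prec(y)$ be the average of the summands in (1) over $k\in N_e$, or zero if $N_e$ is empty. Let $L^\prec(y)$ be $L(y;\vartheta)$ with $S_e^\prec$ in place of $S_e$.

List the links by the position of their earlier endpoint. Then $S_e^\prec$ depends only on links listed before $e$. Hence $L^\prec$ is a product of conditional probabilities, and $\sum_yL^\prec(y)=1$.

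Now fix $y$ and draw $\prec$ uniformly at random. Given $|N_e|=k\ge1$, the set $N_e$ is a simple random sample of the other agents. So $S_e^\prec(y)$ has conditional mean $S_e(y)$ and conditional variance at most $1/k$. Also $\Pr(|N_e|=k)\le2/N$ for every $k\ge0$. In a second-order expansion of $\ell_e$ the linear term has conditional mean zero when $k\ge1$, and so

$$E_\prec\log L^\prec(y)\ge\log L(y;\vartheta)-n\frac CN\Big(1+\sum_{k=1}^{N-2}\frac1k\Big).$$

By Jensen's inequality, $L(y;\vartheta)\le e^{CN\log N}E_\prec L^\prec(y)$. Therefore $\sum_yL(y;\vartheta)\le e^{CN\log N}$.

Finally, a grid in $\Theta$ with mesh $1/N$ has at most $e^{CN\log N}$ points. Rounding $\vartheta$ to this grid changes $\log L$ by at most $CN$. ∎

### A.1 Proof of Theorem 1

The bound on $E|\mathcal E|$ follows from (4) and Lemma 1. Let $T(y)=\max_\vartheta\log L(y;\vartheta)-\log L(y;\vartheta_0)$. By (4),

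$$\Pr\Big(\max_{y\in\mathcal E}T(y)>u\Big)\le\sum_yL(y;\vartheta_0)e^{T(y)-u}\le e^{CN\log N-u}.$$

So, with probability at least $1-e^{-t}$, we have $T(y)\le CN\log N+t$ for all $y\in\mathcal E$.

Write $\dot\theta=\widehat\theta-\theta_0$ and $\dot\phi=\widehat\phi-\phi_0$. Let $d=(X,S(y))\dot\theta+A\dot\phi$ be the error in the fitted index. The penalty vanishes at $\vartheta_0$, and $\widehat\vartheta$ maximizes (3) over a convex set. Since $-\ell_e''\ge c$,

$$c\big(\|d\|^2+(\nu'\dot\phi)^2\big)\le\mathcal L(y;\widehat\vartheta)-\mathcal L(y;\vartheta_0)\le T(y).$$

By the definition of $\lambda$, we have $n\lambda(y)\|\dot\theta\|^2\le\|d\|^2$. By (6),

$$(N-2)\|\dot\phi\|^2\le2\|d\|^2+Cn\|\dot\theta\|^2+(\nu'\dot\phi)^2.$$

The result follows because $\lambda(y)\le C$. ∎

### A.2 Proof of Theorem 2

Choose $\delta_0>0$ with $F(0.15\delta_0)>0.99$ and $F(-0.15\delta_0)<0.01$. Put $\delta_1=\delta_0+h/\sqrt N$ and $V_e=(\varepsilon_e+\delta_0/4)/\delta$. Then (2) reads $y_e=\mathbb 1\{V_e\le S_e(y)\}$. Under $\delta_k$, for $k=0,1$, the $V_e$ are independent with distribution function $G_k(s)=F(\delta_ks-\delta_0/4)$.

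*Selection at $\delta_1$.* Draw independent uniform signs $\tau_1,\dots,\tau_N$. Let $[l_{ij},u_{ij}]$ be $[0.4,0.6]$ if $\tau_i=\tau_j$, and $[0,0.1]$ otherwise. Let $\bar V_e$ equal $V_e$ when $V_e\in[l_e,u_e]$, and otherwise record only on which side of the interval $V_e$ lies. Put $y_e^-=\mathbb 1\{V_e<l_e\}$ and $y_e^+=\mathbb 1\{V_e\le u_e\}$.

Given $\tau_i$ and $\tau_j$, the summands in $S_{ij}(y^\pm)$ are independent. For large $N$, the means of $S_{ij}(y^\pm)$ lie in $[0.49,0.51]$ if $\tau_i=\tau_j$, and in $[0,0.01]$ otherwise. By Hoeffding's inequality, the event

$$\Omega=\{l\le S(y^-)\le S(y^+)\le u\}$$

has probability approaching one. On $\Omega$ the best-response map is monotone and sends $\{y:y^-\le y\le y^+\}$ into itself. Select its least fixed point in this set. Off $\Omega$, select the least equilibrium. Both $\Omega$ and the network selected on $\Omega$ are functions of $(\tau,\bar V)$.

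On $\Omega$ we have $n^{-1}\sum_{i\ne j}S_{ij}(Y)\tau_i\tau_j\ge0.15-o_p(1)$. The row and column sums of $(\tau_i\tau_j)$ are $O_p(\sqrt N)$, so by (6) its projection on the columns of $A$ has norm $O_p(\sqrt N)$. The Cauchy–Schwarz inequality now gives $\Pr(\lambda(Y)\ge0.02)\to1$.

*Selection at $\delta_0$.* Let $\Psi=\chi\cdot(G_1-G_0)$, where $\chi$ is a fixed smooth function with compact support that equals $1$ on $[0.4,0.6]$ and $-1$ on $[0,0.1]$. Then $|\Psi'|\le Ch/\sqrt N$.

Define a law $\mathbb Q$ under which $\tau$ is uniform and, given $\tau$, the $V_{ij}$ are independent with distribution functions $G_0+\tau_i\tau_j\Psi$. These are increasing for large $N$, and they agree with $G_1$ on $[l_{ij},u_{ij}]$. Hence $(\tau,\bar V)$ has the same law under $\mathbb Q$ as under $\delta_1$.

Let $\mathbb P_0$ be the law of $V$ under $\delta_0$, and let $\kappa=\int(\Psi')^2/G_0'\le Ch^2/N$. With $\tau'$ an independent copy of $\tau$,

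$$E_{\mathbb P_0}\Big(\frac{d\mathbb Q_V}{d\mathbb P_0}\Big)^2=E\prod_{i\ne j}(1+\kappa\tau_i\tau_j\tau_i'\tau_j')\le E\exp\Big\{\kappa\Big(\sum_i\tau_i\tau_i'\Big)^2\Big\}\le(1-2N\kappa)^{-1/2}.$$

For small $h$, the total variation distance between $\mathbb Q_V$ and $\mathbb P_0$ is therefore at most $0.1$. At $\delta_0$, draw $\tau$ from $\mathbb Q(\cdot\mid V)$ and then select as above.

The two laws of $Y$ are within $0.1+o(1)$ in total variation. The two events in the theorem together cover $\{\lambda(Y)\ge0.02\}$. Their probabilities under the respective laws thus sum to at least $0.9-o(1)$. ∎

## Appendix B. Asymptotic expansions

### Notation

Assumptions 1 and 2 hold from now on, and $\delta=\delta_0$. Vectors indexed by links are identified with $N\times N$ matrices with zero diagonal. The product $ab$ of two vectors is entrywise. The norms $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are vector norms, $\|\cdot\|_{op}$ is the spectral norm of the $N\times N$ matrix, and $\operatorname{rc}(a)$ is the largest Euclidean norm of a row or column. For a vector, $O(\cdot)$ is meant uniformly over entries. A *weight* is a nonrandom vector with bounded entries.

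Set $r=N^{-2/5}$, so that

$$Nr^{3/2}=o(\sqrt N),\qquad N^2r^3=o(N).$$

I write $a\simeq b$ when $\|a-b\|=o_p(\sqrt N)$.

Let $\Lambda_{eg}=N^{-1}$ if $e$ and $g$ share an agent, and $\Lambda_{eg}=N^{-2}$ otherwise. Counting links gives

$$\sum_g\Lambda_{eg}\le C,\qquad\sum_g\Lambda_{eg}^2\le C/N,\qquad\sum_h\Lambda_{eh}\Lambda_{hg}\le C\Lambda_{eg}.$$

A *smoother* is a nonrandom matrix $H$ with $|H_{eg}|\le C\Lambda_{eg}$ and $\|Hz\|\le C\|z\|_{op}$ for all $z$.

Define $Q(a,b)_e=\sum_{g,h}Q_{egh}a_gb_h$, and define $Q^\dagger$ by $\langle a,Q(b,z)\rangle=\langle Q^\dagger(a,b),z\rangle$. Then $Kz=2Q(P,z)$ and $K'z=2Q^\dagger(z,P)$. Both $Q(a,b)$ and $Q^\dagger(a,b)$ are linear combinations, with coefficients $O(1/N)$, of the off-diagonal parts of matrix products of $a$, $b$ and their transposes. Hence

$$\|Q(a,b)\|+\|Q^\dagger(a,b)\|\le\frac CN\min\{\|a\|_{op}\|b\|,\ \|a\|\|b\|_{op}\},\tag{7}$$

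$$\|z\,Q(a,b)\|_{op}\le\frac CN\|z\|_{op}\operatorname{rc}(a)\operatorname{rc}(b).\tag{8}$$

For (8), which is Schur's inequality, note that for unit vectors $u,u'$ the sum $\sum_k\sum_{i,j}(u_ia_{ik})z_{ij}(b_{kj}u_j')$ is at most $\|z\|_{op}\operatorname{rc}(a)\operatorname{rc}(b)$, by the Cauchy–Schwarz inequality over $k$.

### B.1 Preliminary results

**Lemma 2.** *The matrices $K$, $K'$ and $\Gamma$ are smoothers, and $0\le M_{eg}\le C\Lambda_{eg}$. Also $c\delta/N\le m_e\le C\delta/N$ and $c\delta^2/N\le\mu_e\le C\delta^2/N$.*

*Proof.* For $K$ and $K'$, use (7).

For $\Gamma$, write $\Gamma=AG^{-1}A'$ with $G=A'D_wA+\nu\nu'$. The eigenvalues of $G$ are at least $cN$ by (6). Decompose $G=G_0+G_1$, where $G_0$ is diagonal with entries of order $N$ and $G_1$ has bounded entries. Then

$$G^{-1}-G_0^{-1}=-G_0^{-1}G_1G_0^{-1}+G_0^{-1}G_1G^{-1}G_1G_0^{-1}$$

has entries $O(N^{-2})$, which gives $|\Gamma_{eg}|\le C\Lambda_{eg}$. Also $\|\Gamma z\|\le CN^{-1/2}\|A'z\|\le C\|z\|_{op}$.

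Let $T=\delta KD_f$, so that $M=(I-T)^{-1}K$. Assumption 2(i) gives $0\le M_{eg}\le C/N$. Fix $g$, and let $\mathcal N$ be the set of links that share no agent with $g$. For $e\in\mathcal N$ we have $K_{eg}=0$, and at most eight links $h\notin\mathcal N$ have $T_{eh}\ne0$. Thus

$$M_{eg}=\sum_{h\in\mathcal N}T_{eh}M_{hg}+O(N^{-2}).$$

The powers of the $\mathcal N\times\mathcal N$ block of $T$ are dominated entrywise by those of $T$. Solving the system gives $M_{eg}\le CN^{-2}$.

Since $K_{ee}=0$, we have $M_{ee}=\delta(KD_fM)_{ee}\le C\delta/N$. The second term of $m_e$ is nonnegative and obeys the same bound. For the lower bound, $M_{ee}\ge\delta\sum_gK_{eg}f_gK_{ge}$. Each of the four terms in (1) supplies at least $N-2$ links $g$ for which both $K_{eg}$ and $K_{ge}$ are of exact order $1/N$, and at least one term has weight $1/4$ or more. The bounds on $\mu$ follow from $(I-J)^{-1}=I+\delta D_fM$. ∎

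Let $u=\sum_{k\ge0}T^k\mathbf 1$, so that $1\le u_e\le C$ and $Tu=u-\mathbf 1$. Write $\sigma(y)=S(y)-S(P)$. The *truncated game* is (2) with $\sigma_e(y)$ truncated to $[-ru_e,ru_e]$. Its link probabilities $p_e(y)$ are nondecreasing in $y$, and its equilibria solve $y_e=\mathbb 1\{F(\varepsilon_e)\le p_e(y)\}$. For real $s$, put $y^s_e=\mathbb 1\{\varepsilon_e\le t_e+\delta su_e\}$.

**Lemma 3.** *There is $r_0>0$ such that, with probability approaching one, $\mathcal E_0$ is the set of equilibria of the truncated game, and the truncation is inactive at each of them. Separately, under Assumption 1 alone, if $0\le2\delta\sup f\le1-c$, then Assumption 2(i) and (iii) hold for every selection rule.*

*Proof.* By independence, $E\sigma(y^s)=sTu+O(s^2)$. So there are $r_0>0$ and $\kappa\in(1/2,1)$ such that $|E\sigma(y^{\pm s})|\le(2\kappa-1)su$ for $0<s\le r_0$. Hoeffding's inequality shows that, with probability approaching one,

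$$|\sigma(y^{\pm s})|\le\kappa su$$

for $s=r$ and for all $s=r_0\kappa^k\ge r$.

If $y\in\mathcal E$ and $|\sigma(y)|\le su$ for such an $s$, then $y^{-s}\le y\le y^s$, and so $|\sigma(y)|\le\kappa su$. Iterating from $s=r_0$ shows that every $y\in\mathcal E_0$ has $|\sigma(y)|\le ru$. Conversely, every equilibrium of the truncated game lies between $y^{-r}$ and $y^r$, and so has $|\sigma(y)|\le\kappa ru$.

For the last claim, the row sums of $K$ are at most two, which gives (i). With $\mathbf 1$ in place of $u$, we have $|E\sigma(y^s)|\le2\delta|s|\sup f$ for all $s$. The iteration can then start from $r_0=1$, which gives (iii). ∎

From now on, $\underline Y$ and $\overline Y$ are the least and greatest equilibria of the truncated game, which always exist. Pathwise bounds are stated on events whose probability approaches one. Let $x=y^0-P$, which has independent mean-zero entries with variances $v_e$. For an equilibrium $Y$, write $\sigma=\sigma(Y)$ and $\xi=Y-p(Y)$. Note that $\sigma=O(r)$.

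Call $z$ *thin* if $|z_e|\le C(r+y^r_e-y^{-r}_e)$ for all $e$. By Hoeffding's inequality, each row and column of $y^r-y^{-r}$ has at most $CNr$ ones. A thin vector therefore has absolute row and column sums at most $CNr$, and

$$\|z\|_{op}\le CNr,\qquad\operatorname{rc}(z)\le C\sqrt{Nr},\qquad\|z\|\le CN\sqrt r,\qquad\|z\|_1\le CN^2r.$$

The vectors $Y-y^0$ and $\xi-x$ are thin. A matrix with independent, bounded, mean-zero entries has spectral norm $O_p(\sqrt N)$ (Vershynin, 2018, Theorem 4.4.5). So $\|az\|_{op}=O_p(Nr)$ whenever $a$ is a weight and $z-x$ is thin.

A *field* is a random vector $b$ such that each $b_e$ is a mean-zero function of $x$ that changes by at most $C\Lambda_{eg}$ when $x_g$ alone changes. Examples are $Mx$, $H(ax)$, $Q(x,x)$ and $Q^\dagger(ax,x)$. The bounded differences inequality gives $Eb_e^4\le CN^{-2}$, $\|b\|_\infty=O_p(r)$ and $\|b\|=O_p(\sqrt N)$.

**Lemma 4.** *Let $b$ and $b^*$ be fields, let $\widetilde b\simeq b$ and $\widetilde b^*\simeq b^*$, let $a$ be a weight, and let $z-x$ be thin. Then*

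$$\langle a\widetilde b,\widetilde b^*\rangle=E\langle ab,b^*\rangle+o_p(N),\qquad\langle az\widetilde b,\widetilde b^*\rangle=o_p(N).$$

*Proof.* By the Cauchy–Schwarz inequality we may drop the tildes. Replacing $z$ by $x$ then costs $O_p(N^2r^3)$.

Changing $x_g$ changes $b_eb_e^*$ by at most $C\Lambda_{eg}(|b_e|+|b_e^*|+N^{-1})$. It therefore changes each of the two sums by $O(N^{-1/2})$ in $L^2$. By the Efron–Stein inequality both sums have variance $O(N)$. The same bound with $g=e$ gives $|E[x_eb_eb_e^*]|\le CN^{-3/2}$, so the second sum has mean $O(\sqrt N)$. ∎

### B.2 The extremal equilibria

Define the rescaled residuals

$$\eta=\frac{1-P}{1-p(Y)}\,\xi\quad\text{if }Y=\underline Y,\qquad\eta=\frac P{p(Y)}\,\xi\quad\text{if }Y=\overline Y.$$

In both cases $\eta-x$ is thin, and a Taylor expansion gives

$$\xi=\eta+\zeta\eta\sigma+\zeta^*\eta\sigma^2+O(r^3).\tag{9}$$

Here $\zeta$ and $\zeta^*$ are weights, with $\zeta v=-\delta fP$ at $\underline Y$ and $\zeta v=\delta f(1-P)$ at $\overline Y$.

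**Lemma 5 (Exact moment identity).** *For every nonempty set $\mathcal A$ of links,*

$$E\Big[\prod_{e\in\mathcal A}\eta_e\ \Big|\ \varepsilon_g,\ g\notin\mathcal A\Big]=0.$$

*Proof.* Take $Y=\underline Y$. Let $Y^{\mathcal A}$ be the least equilibrium of the truncated game in which the links in $\mathcal A$ are held at zero. It depends only on the shocks outside $\mathcal A$.

Suppose that $F(\varepsilon_e)>p_e(Y^{\mathcal A})$ for all $e\in\mathcal A$. Then $Y^{\mathcal A}$ is an equilibrium of the whole game. So $Y\le Y^{\mathcal A}$, and $Y$ vanishes on $\mathcal A$.

Conversely, suppose that $Y$ vanishes on $\mathcal A$. Then it is an equilibrium of the restricted game. So $Y^{\mathcal A}\le Y$, and $p_e(Y^{\mathcal A})\le p_e(Y)<F(\varepsilon_e)$ for $e\in\mathcal A$.

The two events therefore coincide, and $Y=Y^{\mathcal A}$ on them. It follows that

$$E\Big[\prod_{e\in\mathcal A}\frac{1-Y_e}{1-p_e(Y)}\ \Big|\ \varepsilon_g,\ g\notin\mathcal A\Big]=1.$$

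By iterated expectations, the same holds when the product runs over any subset of $\mathcal A$. Since $\eta_e=(1-P_e)\{1-(1-Y_e)/(1-p_e(Y))\}$, expanding the product proves the claim. For $\overline Y$, hold the links in $\mathcal A$ at one and reverse the inequalities. ∎

Lemma 5 implies that $E\eta_e\eta_g=E\eta_ex_g=0$ for $e\ne g$. So the entries of $\eta-x$ have mean zero, are uncorrelated, and have variance $O(r)$. For any weight $a$ and smoother $H$, it follows that

$$\langle a,\eta-x\rangle=O_p(N\sqrt r),\qquad\|H(a(\eta-x))\|=O_p(\sqrt{Nr}).\tag{10}$$

**Lemma 6.** *Let $Y$ be $\underline Y$ or $\overline Y$, let $a$ be a weight, and let $H$ be a smoother. Then:*

*(a) $H(az\sigma)\simeq0$ whenever $z-x$ is thin;*

*(b) $H(a\xi)\simeq H(ax)$;*

*(c) $\sigma\simeq\sigma^0:=Mx+Q(x,x)$;*

*(d) $\langle a\xi,\sigma\rangle=\langle av,m\rangle+o_p(N)$;*

*(e) $\langle a,\xi\rangle=\langle a,x\rangle+\langle a\zeta v,m\rangle+o_p(N)$.*

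*Proof.* (a) Let $\sigma^1=\sigma(y^0)=Kx+Q(x,x)$, which is a field. Then

$$z\sigma=z\,Q(Y+y^0,Y-y^0)+(z-x)\sigma^1+x\sigma^1.$$

After multiplication by $a$, the first term has spectral norm $O_p(Nr^{3/2})$ by (8), and the second has Euclidean norm $O_p(Nr^{3/2})$.

For the third term, $\sigma^1_g$ does not depend on $x_g$, and is affine in each other $x_h$ with slope $O(1/N)$. So $E[x_g\sigma_g^1x_h\sigma_h^1]$ is $O(N^{-2})$ for $g\ne h$ and $O(N^{-1})$ for $g=h$. Each entry of $H(ax\sigma^1)$ thus has second moment $O(N^{-2})$.

(b) Combine (9), (10) and part (a).

(c) We have $\sigma=K(Y-P)+Q(Y-P,Y-P)$ and $Y-P=\xi+\delta f\sigma+O(r^2)$. By (7), $Q(Y-P,Y-P)-Q(x,x)$ has norm $O_p(Nr^{3/2})$. With part (b) this gives

$$(I-\delta KD_f)\sigma\simeq Kx+Q(x,x).$$

The inverse of the matrix on the left is $I+\delta MD_f$, which has bounded row and column sums. Hence $\sigma\simeq\sigma^0+\delta MD_fQ(x,x)$. The entries of $Q(x,x)$ have variance $O(1/N)$, and two of them are uncorrelated unless they belong to the same dyad. So $E\|MD_fQ(x,x)\|^2=O(1)$.

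(d) Let $\rho=Y-P-\eta=(\delta f+\zeta\eta)\sigma+O(r^2)$. Then

$$\langle a\eta,\sigma\rangle=\langle a\eta,K\eta+Q(\eta,\eta)\rangle+\langle K'(a\eta)+2Q^\dagger(a\eta,\eta),\rho\rangle+\langle Q^\dagger(a\eta,\rho),\rho\rangle.\tag{11}$$

The third term is $O_p(N^2r^3)$ by (7).

The first term of (11) is a sum of monomials $\prod_{e\in\mathcal A}\eta_e$ over sets of two or three distinct links. The coefficients are $O(1/N)$, and each link lies in $O(N)$ of the sets. In its second moment, disjoint pairs of sets contribute zero by Lemma 5, and identical pairs contribute $O(N)$ in total. There are $O(N^4)$ other pairs. For each of these the expected product would vanish with $x$ in place of $\eta$, and so it is $O(r)$. The second moment is therefore $O(N+N^2r)=o(N^2)$.

For the second term of (11), inequalities (7) and (10) give

$$K'(a\eta)+2Q^\dagger(a\eta,\eta)\simeq K'(ax)+2Q^\dagger(ax,x).$$

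By part (c) and Lemma 4, this term equals, up to $o_p(N)$,

$$E\langle K'(ax)+2Q^\dagger(ax,x),\delta f\sigma^0\rangle=\sum_ea_ev_e\Big\{\delta(KD_fM)_{ee}+4\delta\sum_{g,h}f_gv_hQ_{egh}Q_{geh}\Big\}=\langle av,m\rangle.$$

So $\langle a\eta,\sigma\rangle=\langle av,m\rangle+o_p(N)$. By (9) and Lemma 4, replacing $\eta$ by $\xi$ costs $o_p(N)$.

(e) Insert (9). Apply (10) to its first term, the result just proved to its second, and Lemma 4 to its third. ∎

### B.3 Arbitrary selection

**Lemma 7.** *Theorem 3(ii) holds. For any selection $Y$ from $\mathcal E_0$, parts (a)–(d) of Lemma 6 hold, and*

$$\langle a,\xi\rangle=\langle a,x\rangle-\delta\langle afP,m\rangle+\langle(I-J)'a,Y-\underline Y\rangle+o_p(N).\tag{12}$$

*Proof.* Let $\Delta=Y-\underline Y\ge0$, and underline quantities evaluated at $\underline Y$. Then $\sigma-\underline\sigma=Q(Y+\underline Y,\Delta)$, whose $\ell_1$ norm is at most $C\|\Delta\|_1$. Also $p(Y)-p(\underline Y)=\delta(f+O(r))(\sigma-\underline\sigma)$.

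The vector $Y+\underline Y-2P-2x$ is thin. Hence $Q^\dagger(\delta fa,Y+\underline Y)$ equals $J'a$ plus a field plus $O(r)$. It follows that

$$\langle a,\xi-\underline\xi\rangle=\langle(I-J)'a,\Delta\rangle+O_p(r)\|\Delta\|_1.\tag{13}$$

Take $Y=\overline Y$. By Lemma 6(e), the left side of (13) is $\delta\langle af,m\rangle+o_p(N)$. For any weight $a^*$, the vector $a=(I-J')^{-1}a^*$ is also a weight, by Lemma 2. With this choice,

$$\langle a^*,\overline Y-\underline Y\rangle+O_p(r)\|\overline Y-\underline Y\|_1=\langle a^*,\mu\rangle+o_p(N).$$

Setting $a^*=\mathbf 1$ gives $\|\overline Y-\underline Y\|_1=O_p(N)$, and Theorem 3(ii) follows. For general $Y$ we then have $\|\Delta\|_1=O_p(N)$, so (13) and Lemma 6(e) give (12).

The proof of Lemma 6(a) did not use extremality. The vectors $H(a(\xi-\underline\xi))$ and $\sigma-\underline\sigma$ have $\ell_1$ norm $O_p(N)$ and entries $O(r)$. Their Euclidean norms are thus $O_p(\sqrt{Nr})$, which gives (b) and (c).

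For (d), write

$$\langle a\xi,\sigma\rangle-\langle a\underline\xi,\underline\sigma\rangle=\langle a(\xi-\underline\xi),\sigma\rangle+\langle Q^\dagger(a\underline\xi,Y+\underline Y),\Delta\rangle.$$

Here $Q^\dagger(a\underline\xi,Y+\underline Y)$ is the field $2Q^\dagger(ax,P+x)$ plus $O(r)$. So both terms are $O_p(Nr)$. ∎

## Appendix C. Results for the common parameters

### C.1 Proof of Theorem 3

The claims about $\mathcal E_0$ follow from Lemma 3, and part (ii) follows from Lemmas 2 and 7. It remains to prove (i). As in A.1, let $d=(R+\sigma\iota')\dot\theta+A\dot\phi$. The fitted index is then $t+\delta\sigma+d$.

*Step 1: preliminary rates.* By Assumption 2(ii) and $\sigma=O(r)$, we have $\lambda(Y)\ge c$ with probability approaching one. Theorem 1 gives $\dot\theta=O_p(\sqrt{\log N/N})$ and $\|\dot\phi\|_1=O_p(\sqrt{N\log N})$.

Consider (3) as a function of $\alpha_i$ alone, with the other parameters at their estimates. It is strongly concave with modulus $cN$. Its derivative at $\alpha_{0i}$ is

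$$\sum_j\ell_{ij}'(t_{ij}+\delta\sigma_{ij})+O(N\|\dot\theta\|+\|\dot\phi\|_1).$$

The vector $\ell'(t+\delta\sigma)-\omega x$ is thin, so this derivative is $O_p(Nr)$ uniformly in $i$. The same argument applies to each $\gamma_j$. Therefore $\|\dot\phi\|_\infty=O_p(r)$ and $\|d\|_\infty=O_p(r)$, and the estimator is interior.

Let $\widehat\ell'$ be the vector of scores at the fitted index. Since $A\nu=0$, the first-order conditions imply $\nu'\widehat\phi=0$ and

$$\Gamma\widehat\ell'=0,\qquad\sum_e(\widetilde R_e+\iota\sigma_e)\widehat\ell_e'=0.\tag{14}$$

Expanding $\widehat\ell'=\omega(t+\delta\sigma+d)\{\xi+F(t+\delta\sigma)-F(t+\delta\sigma+d)\}$ gives

$$\widehat\ell'=\omega\xi-wd+\omega'\xi(\delta\sigma+d)-\delta w'\sigma d-(\omega'f+\tfrac12\omega f')d^2+\tfrac12\omega''\xi(\delta\sigma+d)^2+O_p(r^3).\tag{15}$$

*Step 2: the fixed effects.* Write $d=(\widetilde R+\sigma\iota')\dot\theta+\varphi$, where $\varphi$ lies in the column space of $A$. The columns of $\widetilde R$ are weights by Lemma 2.

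Apply $\Gamma$ to (15). We have $\Gamma(wd)\simeq\varphi$. By Lemma 7, $\Gamma(\omega\xi)\simeq\Gamma(\omega x)$ and $\Gamma(\omega'\xi\sigma)\simeq0$. Multiplying entrywise by $A\dot\phi$ scales rows and columns, so

$$\|\omega'\xi\,(A\dot\phi)\|_{op}\le2\|\omega'\xi\|_{op}\|\dot\phi\|_\infty=O_p(Nr^2).$$

The rest of $\omega'\xi d$ obeys the same bound, because $\dot\theta=O_p(r)$. The remaining terms of (15) are $O_p(r^2)$ entrywise. So (14) gives

$$\varphi\simeq\varphi^0:=\Gamma(\omega x).$$

*Step 3: the common parameters.* Insert (15) in the second equation of (14). We have $\sum_ew_e\widetilde R_ed_e=(nW+O(N^2r))\dot\theta$. In every other term, replacing $d$ by $\varphi$ costs $O_p(N^2r)\|\dot\theta\|$. By Lemma 4, the weighted sums of $\xi\sigma^2$, $\xi\sigma\varphi$ and $\xi\varphi^2$ are $o_p(N)$. Therefore

$$\begin{aligned}(nW+O_p(N^2r))\dot\theta=\sum_e\Big\{&\widetilde R_e\omega_e\xi_e+(\iota\omega_e+\delta\widetilde R_e\omega_e')\xi_e\sigma_e+\widetilde R_e\omega_e'\xi_e\varphi_e\\&-(\iota w_e+\delta\widetilde R_ew_e')\sigma_e\varphi_e-\widetilde R_e(\omega_e'f_e+\tfrac12\omega_ef_e')\varphi_e^2\Big\}+o_p(N).\end{aligned}\tag{16}$$

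The first two sums are evaluated by (12) and by Lemma 6(d), as extended in Lemma 7. For the others, use $\Gamma D_w\Gamma=\Gamma$, $\omega v=f$ and Lemma 4. Up to $o_p(N)$,

$$\langle a\xi,\varphi\rangle=\langle\Gamma(a\xi),w\varphi\rangle=\sum_ea_ef_e\Gamma_{ee},$$

$$\langle a\sigma,\varphi\rangle=\sum_ea_e(MD_f\Gamma)_{ee},\qquad\langle a\varphi,\varphi\rangle=\sum_ea_e\Gamma_{ee}.$$

The two terms in $\omega_e'f_e\Gamma_{ee}$ cancel. The right side of (16) is then

$$\sum_e\widetilde R_e\omega_ex_e+nb+Z'(Y-\underline Y)+o_p(N).$$

This is $O_p(N)$. Hence $\dot\theta=O_p(1/N)$, and the term $O_p(N^2r)\dot\theta$ in (16) is $o_p(N)$. ∎

### C.2 Proof of Theorem 4

*Plug-in estimates.* By Step 1 above, the estimates of $t$, $P$, $R$ and $\delta$ have errors $O_p(r)$ uniformly. Measure matrices by the norm $\max_{e,g}|H_{eg}|/\Lambda_{eg}$, which is submultiplicative up to a constant. In this norm $\widehat K-K$ and $\widehat T-T$ are $O_p(r)$. So is $\widehat\Gamma-\Gamma=\widehat\Gamma D_{w-\widehat w}\Gamma$, because the bound of Lemma 2 applies to $\widehat\Gamma$ too. The series

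$$(I-\widehat T)^{-1}=\sum_{k\ge0}\{(I-T)^{-1}(\widehat T-T)\}^k(I-T)^{-1},$$

with $(I-T)^{-1}=I+\delta MD_f$, gives the same bound for $\widehat M-M$. It follows that $W$, $Z$, $Nb$, $N\mu$ and $Ns^\pm$ are estimated with errors $O_p(r)$.

*Parts (i) and (ii).* The sum $n^{-1/2}\sum_e\widetilde R_e\omega_ex_e$ has bounded independent terms and covariance matrix $W$. After standardization it is asymptotically normal by Lindeberg's theorem. Part (ii) now follows from Theorem 3.

Since $0\le Y-\underline Y\le\overline Y-\underline Y$, Theorem 3(ii) gives

$$-s^--o_p(N^{-1})\le\frac1n\sum_ez_e(Y_e-\underline Y_e)\le s^++o_p(N^{-1}).$$

Both $s^\pm$ are $O(1/N)$, and $se$ has exact order $1/N$. This proves part (i).

*Part (iii).* Consider the perturbations

$$\theta=\theta_0+h/\sqrt n,\qquad\phi=\phi_0-G^{-1}A'D_wRh/\sqrt n,$$

which preserve the normalization. They shift the index at $S_e(P)$ by $\widetilde R_e'h/\sqrt n$. Let $\pi=X\beta+A\phi$ and $V_e=(\varepsilon_e-\pi_e)/\delta$. Then $V_e$ has distribution function $F(\pi_e+\delta s)$, and (2) reads $y_e=\mathbb 1\{V_e\le S_e(y)\}$.

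Let $\bar V_e$ be $V_e$ censored to the interval $S_e(P)\pm ru_e$, with $P$ and $u$ held at their unperturbed values. Lemma 3 remains valid under the perturbations, since they move thresholds by $O(1/N)=o(r)$. So, with probability approaching one, $\underline Y$ equals a function of $\bar V$ that does not depend on $h$.

The $\bar V_e$ are independent, and their log densities have bounded derivatives in $(\pi_e,\delta)$ up to third order. The score of $\bar V_e$ for $h/\sqrt n$ has mean zero and differs from $\widetilde R_e\omega_ex_e$ by a thin term, whose variance is $O(r)$. A Taylor expansion therefore gives the log likelihood ratio as

$$h'n^{-1/2}\sum_e\widetilde R_e\omega_ex_e-\tfrac12h'W_\infty h+o_p(1).$$

The convolution theorem of Hájek (1970) states that, under such an expansion, the limit law of any regular estimator is $\mathcal N(0,W_\infty^{-1})$ convolved with another law. It applies to functions of $\bar V$, and hence to functions of $\underline Y$. By Theorem 3, $\widehat\theta_{BC}$ is asymptotically linear in the same score. It is therefore regular, by Le Cam's third lemma, and attains the bound. ∎
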